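\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,enumitem}
\usepackage[a4paper,textwidth=15.7cm,textheight=23.5cm,centering]{geometry}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=3pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{ksproblem}{Problem (Kirova--Sagdeev)}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}

\title[Shell colorings and long geodesics]{Shell Colorings and Long Geodesics: A Solution to the Problem of Kirova and Sagdeev}
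\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A $k$-baton in a metric space is an isometric copy of $\{0,1,\ldots,k\}$.
We prove that every $n$-dimensional normed space has a $2$-coloring with no monochromatic $k$-baton as soon as $k\geq6(27n)^n$.
This solves a problem of Kirova and Sagdeev, whose results covered strictly convex and polytopal norms.
The coloring can be made polychromatic, it tolerates bounded distortion, and it exists in every metric space of finite Assouad--Nagata dimension.
For example, every planar graph has a $2$-coloring in which all monochromatic shortest paths have length bounded by an absolute constant.

The same construction gives a sharp form of the Hex theorem.
For $2\leq r\leq n$, every $r$-coloring of $\{0,\ldots,L\}^n$ has a monochromatic path between opposite faces with $O_n(L^{n/(n-r+1)})$ steps, and this order of magnitude is best possible.
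\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Euclidean Ramsey theory began with a 1973 paper of Erd\H{o}s, Graham, Montgomery, Rothschild, Spencer, and Straus \cite{EGMRSS}.
They found that two colors, assigned to concentric spherical shells, prevent six collinear points at consecutive unit distances from being monochromatic in any dimension.
This configuration makes sense in every metric space.

\begin{definition}
A \emph{$k$-baton} in a metric space $(X,d)$ is a sequence $x_0,\ldots,x_k$ with $d(x_s,x_t)=|s-t|$ for all $s,t$.
We write $\chi(X,B_k)$ for the least number of colors in a coloring of $X$ with no monochromatic $k$-baton.
\end{definition}

Thus $\chi(X,B_1)$ is the chromatic number of the unit distance graph of $X$, and $\chi(X,B_5)=2$ when $X$ is Euclidean.
Other norms behave differently.
Kupavskii and Sagdeev \cite{KupSag} showed that $\chi(\ell_\infty^n,B_k)\geq(1+1/k)^n$, so no single $k$ can serve in all dimensions.
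Kirova and Sagdeev then asked whether two colors suffice when $k$ is allowed to depend on the space.

\begin{ksproblem}[\cite{KirSag}]
Is it true that for every finite-dimensional normed space $X$ there is a $k$ with $\chi(X,B_k)=2$?
\end{ksproblem}

The difficulty is that batons need not be straight.
If the unit sphere of $X$ has a flat face, then any sequence whose steps all lie in that face is a baton.
Such a sequence may change direction at every step, and so it can bend to stay inside a color class.
Two cases were settled in \cite{KirSag}.

\begin{theorem}[\cite{KirSag}]\label{thm:KS}
\leavevmode
\begin{enumerate}
\item We have $\chi(\ell_\infty^n,B_k)=2$ for $k>5^n$.
\item Every finite-dimensional normed space has a $2$-coloring in which no sufficiently long \emph{collinear} baton is monochromatic.
\end{enumerate}
\end{theorem}

Part (ii) answers the problem for strictly convex norms, in which all batons are collinear.
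Part (i) answers it when the unit ball is a polytope with $2f$ facets, since the space then embeds isometrically in $\ell_\infty^f$.
The bound obtained in this way is exponential in $f$, and it says nothing about a norm with infinitely many flat faces.
To our knowledge the general case has remained open.
Our main result settles it, with a bound that depends only on the dimension.

\begin{theorem}\label{thm:normed}
Let $X$ be an $n$-dimensional normed space and let $r\geq2$.
There is an $r$-coloring of $X$ with the following property.
If $B\subset\R$ is a finite set of diameter at least $3r(27n)^n$ whose consecutive points are at most $1$ apart, then every isometric copy of $B$ in $X$ contains all $r$ colors.
In particular,
\[
 \chi(X,B_k)=2\qquad\text{for all }k\geq6(27n)^n.
\]
\end{theorem}

For $\ell_\infty^n$ itself, Theorem~\ref{thm:KS}(i) gives a smaller bound.
For $\ell_1^n$, Theorem~\ref{thm:normed} replaces the doubly exponential bound above by $\exp(O(n\log n))$.

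Neither the linear structure of $X$ nor the exactness of the distances is essential.
To say this precisely, we need two more definitions.

\begin{definition}
A \emph{chain} in a metric space $(X,d)$ is a sequence $P=(x_0,\ldots,x_k)$ with $d(x_{t-1},x_t)\leq1$ for all $t$.
Its \emph{length} is $\len(P)=\sum_td(x_{t-1},x_t)$ and its \emph{span} is $d(x_0,x_k)$.
A \emph{subchain} is a block of consecutive terms.
For $g:X\to\R$ we write $\Delta_Pg=|g(x_k)-g(x_0)|$.
\end{definition}

\begin{definition}[cf.\ \cite{LS}]
A metric space $X$ has \emph{Assouad--Nagata dimension at most $n$ with constant $c$} if, for every $s>0$, it is covered by sets $U_0,\ldots,U_n$, each of which is a union of pieces that have diameter at most $cs$ and are at pairwise distance greater than $s$.
\end{definition}

\begin{theorem}\label{thm:nagata}
Let $X$ have Assouad--Nagata dimension at most $n$ with constant $c$, and let $r\geq2$ and $K\geq1$.
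There is an $r$-coloring of $X$ in which a chain contains all $r$ colors whenever its span is at least
\[
 256r(c+1)\bigl(324(c+1)K\bigr)^n
\]
and its length is at most $K$ times its span.
\end{theorem}

In Corollary~\ref{cor:graphs} we apply this to shortest paths in planar graphs, and more generally in graphs that exclude a fixed minor.
Theorems~\ref{thm:normed} and~\ref{thm:nagata} both come from a single statement about Lipschitz functions.

\begin{theorem}\label{thm:shell}
Let $g_1,\ldots,g_n$ be $1$-Lipschitz real functions on a metric space $X$, and let $r\geq2$ and $K\geq1$.
There is an $r$-coloring of $X$ in which a chain $P$ contains all $r$ colors whenever, for some $j$,
\begin{equation}\label{eq:hyp}
 \Delta_Pg_j\geq64r(27K)^{n-1}\qquad\text{and}\qquad\len(P)\leq K\Delta_Pg_j.
\end{equation}
\end{theorem}

Let us deduce Theorem~\ref{thm:normed} at once.
By Auerbach's lemma, an $n$-dimensional normed space has a basis of unit vectors whose coordinate functionals $g_1,\ldots,g_n$ have norm $1$.
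These functionals are $1$-Lipschitz and satisfy
\begin{equation}\label{eq:auerbach}
 \|v\|\leq n\max_j|g_j(v)|\qquad(v\in X).
\end{equation}
Listed in order, an isometric copy of $B$ is a chain $P$ whose length and span both equal the diameter $D$ of $B$.
By \eqref{eq:auerbach}, some $j$ has $\Delta_Pg_j\geq D/n\geq81r(27n)^{n-1}$.
Hence \eqref{eq:hyp} holds with $K=n$.

\begin{remark}
The method is the \emph{shell coloring} that Alweiss and Farhangi \cite{AF} used to prove that $2$-large sets are sets of nil-Bohr recurrence.
They take a bounded continuous function that oscillates by a definite amount on every curve in a given family, and color its thin level sets cyclically.
A fine sample of any curve in the family then sees every color.
We take this scheme, and the polychromatic form of the conclusion, from them.
Their curves are polynomial and their function is built from sums of squares.
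Our curves have unboundedly many degrees of freedom, so the new ingredient is the function, which is a sum of zigzags at separated scales.

It is related to the Takagi function and to the inductive construction behind Theorem~\ref{thm:KS}(i).
It can also be viewed as a quantitative substitute for a Bing map \cite{Bing,Levin}, whose level sets contain no arcs.
\end{remark}

Some restriction on the length of a chain is necessary, because of the Hex theorem.
A \emph{path} in $\{0,\ldots,L\}^n$ is a sequence in which consecutive points are at $\ell_\infty$-distance $1$.
A \emph{crossing} is a path from the face $\{x_j=0\}$ to the face $\{x_j=L\}$, for some $j$.
By Gale's theorem \cite{Gale}, every coloring with $r\leq n$ colors has a monochromatic crossing.
Let $H_{n,r}(L)$ be the maximum, over all $r$-colorings, of the length of a shortest monochromatic crossing.
The sizes of monochromatic components in this setting were studied in \cite{MP,Karasev}.
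We determine the order of $H_{n,r}(L)$ in all cases.

\begin{theorem}\label{thm:hex}
For $2\leq r\leq n$ and $L\geq1$,
\[
 c_nL^{n/(n-r+1)}\leq H_{n,r}(L)\leq(4rL)^{n/(n-r+1)},
\]
where $c_n>0$ depends only on $n$.
For two colors the constants can be taken to be absolute, since
\begin{equation}\label{eq:hex2}
 \frac{L^{n/(n-1)}}{3456}\leq H_{n,2}(L)\leq\bigl((n+1)L^n\bigr)^{1/(n-1)}\leq3L^{n/(n-1)}.
\end{equation}
\end{theorem}

By \eqref{eq:hex2}, every $2$-coloring of $\ell_\infty^n$ has a monochromatic crossing of $\{0,\ldots,L\}^n$ of length at most $KL$ whenever $L\leq K^{n-1}/(n+1)$.
So the exponent $n-1$ in \eqref{eq:hyp} is optimal, and for each fixed $K>1$ the threshold there must be exponential in $n$.
\par\vspace{\baselineskip}

\noindent\textbf{Organization:}
Section~\ref{sec:plane} treats normed planes, where the mechanism is already visible.
Section~\ref{sec:proof} proves Theorem~\ref{thm:shell}.
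Section~\ref{sec:nagata} proves Theorem~\ref{thm:nagata} and its consequence for graphs.
Section~\ref{sec:hex} proves Theorem~\ref{thm:hex}, and Section~\ref{sec:questions} lists what we have not been able to decide.

\section{The shell coloring in the plane}\label{sec:plane}

For $\ell>0$ define the zigzag
\[
 \psi_\ell(u)=\dist(u,2\ell\Z)\qquad(u\in\R).
\]
It is $1$-Lipschitz, takes values in $[0,\ell]$, and equals $0$ and $\ell$ alternately at the multiples of $\ell$.
A chain that makes progress in some coordinate must climb many slopes of the zigzag, so it climbs one of them quickly.

\begin{lemma}[Fast climb]\label{lem:climb}
Let $g:X\to\R$ be $1$-Lipschitz, let $\ell\geq16$, and let $P$ be a chain with $\Delta_Pg\geq4\ell$.
Then $P$ has a subchain $P'$ with
\[
 \Delta_{P'}(\psi_\ell\circ g)\geq\frac78\,\ell
 \qquad\text{and}\qquad
 \len(P')\leq\frac{2\ell\len(P)}{\Delta_Pg}.
\]
\end{lemma}

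\begin{proof}
Write $P=(x_0,\ldots,x_k)$.
After reversing $P$ if necessary, assume $g(x_0)<g(x_k)$.
The interval $[g(x_0),g(x_k)]$ contains consecutive multiples $a\ell,\ldots,(a+N)\ell$ of $\ell$, where
\[
 N\geq\frac{\Delta_Pg}{\ell}-2\geq\frac{\Delta_Pg}{2\ell}.
\]
For $a\leq s\leq a+N$, let $t_s$ be the first index with $g(x_{t_s})\geq s\ell$.
Each step changes $g$ by at most $1$, so $s\ell\leq g(x_{t_s})<s\ell+1$.
In particular the $t_s$ are strictly increasing, and the values of $\psi_\ell\circ g$ at $x_{t_s}$ and $x_{t_{s+1}}$ differ by at least $\ell-2\geq7\ell/8$.
The $N$ subchains between consecutive $t_s$ share no step, so one of them has length at most $\len(P)/N$.
\end{proof}

\begin{proposition}
Every normed plane $X$ satisfies $\chi(X,B_k)=2$ for $k\geq3200$.
\end{proposition}

\begin{proof}
Take $g_1,g_2$ as in \eqref{eq:auerbach} and put
\[
 F=\psi_{400}\circ g_1+10\,\psi_{16}\circ g_2.
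\]
The first term is tall and gentle, while the second is short and steep.
Color $x$ by the parity of $\lfloor F(x)/11\rfloor$.
Since $F$ is $11$-Lipschitz, this integer changes by at most $1$ at each step of a chain.
It is therefore constant on a monochromatic chain, and $F$ varies there by less than $11$.

Let $P$ be a $k$-baton.
Some $j$ has $\Delta_Pg_j\geq k/2\geq1600$.
If $j=1$, Lemma~\ref{lem:climb} gives a subchain along which the first term changes by at least $350$.
The second term takes values in $[0,160]$, so $F$ changes by at least $190$.
If $j=2$, the lemma gives a subchain of length at most $64$ along which the second term changes by at least $140$.
The first term changes by at most $64$ along it, so $F$ changes by at least $76$.
In both cases $P$ contains both colors.
\end{proof}

\section{Proof of Theorem \ref{thm:shell}}\label{sec:proof}

\subsection{Outline of the argument}
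We attach one zigzag to each $g_j$ and add them up.
As $j$ increases, the zigzags become geometrically steeper and geometrically shorter.
Suppose that a chain makes progress in $g_j$, and consider a fast climb of the $j$th zigzag.
The earlier zigzags are too gentle to cancel this climb in the time available.
The later ones are too short to cancel it at all.
So the sum oscillates by a definite amount, however the chain moves in the other coordinates.
We choose the shells thin enough that this oscillation crosses $r$ of them, and thick enough that one step cannot jump over any of them.

\subsection{The function}
For $1\leq j\leq n$ set
\[
 \sigma_j=(9K)^{j-1},\qquad
 \ell_j=16r(27K)^{n-j},\qquad
 a_j=\sigma_j\ell_j=16r\,\sigma_n3^{n-j},
\]
and define
\[
 f_j=\sigma_j\,\psi_{\ell_j}\circ g_j,\qquad F=f_1+\cdots+f_n,\qquad h=2\sigma_n.
\]
The function $f_j$ is $\sigma_j$-Lipschitz and takes values in $[0,a_j]$.
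Summing geometric series and using $9K-1\geq8K$ gives
\begin{equation}\label{eq:sums}
 \sum_{i<j}\sigma_i\leq\frac{\sigma_j}{8K},\qquad\sum_{i>j}a_i\leq\frac{a_j}2.
\end{equation}
The first inequality with $j=n$ shows that $F$ is $h$-Lipschitz.

\subsection{Uniform oscillation}

\begin{lemma}\label{lem:osc}
Every chain $P$ that satisfies \eqref{eq:hyp} for some $j$ has a subchain $P'$ with $\Delta_{P'}F\geq rh$.
\end{lemma}

\begin{proof}
We have $\Delta_Pg_j\geq4\ell_1\geq4\ell_j$ and $\ell_j\geq16$.
Lemma~\ref{lem:climb} gives a subchain $P'$ with
\[
 \Delta_{P'}f_j\geq\frac78\,a_j,\qquad\len(P')\leq2K\ell_j.
\]
By \eqref{eq:sums}, the other terms satisfy
\[
 \sum_{i<j}\Delta_{P'}f_i\leq\frac{\sigma_j}{8K}\cdot2K\ell_j=\frac{a_j}4,
 \qquad
 \sum_{i>j}\Delta_{P'}f_i\leq\frac{a_j}2.
\]
Hence $\Delta_{P'}F\geq a_j/8\geq a_n/8=rh$.
\end{proof}

\subsection{The proof}

\begin{proof}[Proof of Theorem~\ref{thm:shell}]
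Color $x\in X$ by the residue of $\lfloor F(x)/h\rfloor$ modulo $r$.
Let $P$ satisfy \eqref{eq:hyp} and take $P'$ from Lemma~\ref{lem:osc}.
Since $F$ is $h$-Lipschitz, the integer $\lfloor F/h\rfloor$ changes by at most $1$ at each step of $P'$.
Its values at the two ends of $P'$ differ by at least $r$.
It therefore takes $r$ consecutive values on $P'$, and these give all $r$ colors.
\end{proof}

\section{Assouad--Nagata dimension and shortest paths in planar graphs}\label{sec:nagata}

\subsection{Distance functions as coordinates}
In a general metric space, the distances to the sets of a cover take the place of linear functionals.

\begin{proof}[Proof of Theorem~\ref{thm:nagata}]
Put
\[
 K'=12(c+1)K,\qquad s=256r(27K')^n,\qquad D=(c+1)s.
\]
Thus $D$ is the bound in the theorem.
Take a cover $U_0,\ldots,U_n$ at scale $s$ and set $g_j=\dist(\cdot,U_j)$, with $g_j=0$ if $U_j$ is empty.
Use the coloring that Theorem~\ref{thm:shell} provides for these $n+1$ functions and the parameter $K'$.
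The threshold in \eqref{eq:hyp} is then $64r(27K')^n=s/4$.

Let $P$ be a chain of span $\Delta\geq D$ and length at most $K\Delta$.
Starting from its first point, repeatedly cut $P$ at the first point whose distance from the previous cut point is at least $D$.
This produces $N\geq1$ subchains with span in $[D,D+1)$, followed by a remainder of span less than $D$.
By the triangle inequality, $\Delta\leq N(D+1)+D\leq3ND$.
So one of these subchains, say $Q=(y_0,\ldots,y_k)$, has length at most $K\Delta/N\leq3KD=K's/4$.

The point $y_0$ lies in a piece $V$ of some $U_j$.
Since $V$ has diameter at most $cs$, we have $\dist(y_k,V)\geq D-cs=s$.
Let $t$ be the first index with $\dist(y_t,V)\geq s/4$.
Then $\dist(y_t,V)<s/4+1\leq s/2$, so $y_t$ is at distance greater than $s/2$ from every other piece of $U_j$.
Hence $g_j(y_t)\geq s/4$, while $g_j(y_0)=0$.
The subchain $(y_0,\ldots,y_t)$ has length at most $K's/4$, so it satisfies \eqref{eq:hyp} with parameter $K'$ and contains all $r$ colors.
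\end{proof}

\subsection{Graphs that exclude a minor}
We use the following theorem of Distel \cite{Distel} and Liu \cite{Liu}.
The planar case was proved earlier in \cite{BBEGLPS,JL}.

\begin{theorem}[\cite{Distel,Liu}]\label{thm:minor}
For every graph $H$ there is a constant $c(H)$ such that every finite connected graph with no $H$-minor, equipped with its shortest-path metric, has Assouad--Nagata dimension at most $2$ with constant $c(H)$.
\end{theorem}

\begin{corollary}\label{cor:graphs}
For every graph $H$ there is a constant $C(H)$ with the following property.
For every $r\geq2$, every finite graph with no $H$-minor has an $r$-coloring of its vertices in which each shortest path with at least $C(H)r$ edges contains all $r$ colors.
In particular, there is an absolute constant $k$ such that every finite planar graph has a $2$-coloring with no monochromatic shortest path of length $k$.
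\end{corollary}

\begin{proof}
A shortest path is a chain whose length equals its span.
Apply Theorems~\ref{thm:minor} and~\ref{thm:nagata} to each component, with $n=2$ and $K=1$.
For the last assertion take $H=K_5$.
\end{proof}

\begin{remark}
Shortest paths cannot be replaced by induced paths.
By the Hex theorem, every $2$-coloring of a large triangulated grid has a monochromatic path between opposite sides, and a minimal such path is long and induced.
\end{remark}

\section{Application to the Hex theorem}\label{sec:hex}

We now prove Theorem~\ref{thm:hex}.
Paths are chains in $\ell_\infty^n$, and the length of a path is its number of steps.

\subsection{The upper bound}
The argument is a discrete length--volume inequality in the style of Besicovitch; compare \cite{Kinneberg}.
We use the Poincar\'e--Miranda theorem \cite{Kulpa} in the following form.
If $\phi:[0,L]^n\to\R^n$ is continuous, and for each $j$ its $j$th coordinate equals $0$ on $\{x_j=0\}$ and $h$ on $\{x_j=L\}$, then the image of $\phi$ contains $[0,h]^n$.

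\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:hex}]
Fix an $r$-coloring and an integer $h\geq1$ such that every monochromatic crossing has length at least $h$.
Let $\phi_j(x)$ be the length of a shortest monochromatic path from the face $\{x_j=0\}$ to $x$.
If this exceeds $h$, or if there is no such path, put $\phi_j(x)=h$ instead.
Then $\phi_j=0$ on $\{x_j=0\}$ and $\phi_j=h$ on $\{x_j=L\}$.
Extend $\phi=(\phi_1,\ldots,\phi_n)$ multilinearly over each of the $L^n$ unit cubes.
The images of these cubes cover $[0,h]^n$.

Any two vertices of a unit cube are adjacent.
If they have the same color, then each $\phi_j$ differs on them by at most $1$.
So the vertices of color $i$ are mapped into a box $p_i+[0,1]^n$ with $p_i\in[0,h]^n$, and the whole cube is mapped into
\[
 Z=\conv(p_1,\ldots,p_r)+[0,1]^n.
\]
If $r=2$, then $Z$ has volume $1+\|p_1-p_2\|_1\leq(n+1)h$.
Hence $h^n\leq(n+1)hL^n$, which is the upper bound in \eqref{eq:hex2}.

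For general $r$, take a convex combination of $p_1,\ldots,p_r$, round its first $r-1$ weights down to multiples of $1/h$, and add the remainder to the last weight.
This moves each coordinate by at most $r-1$.
So $Z$ is covered by at most $(h+1)^{r-1}$ cubes of side $2r$, and
\[
 h^n\leq L^n(2h)^{r-1}(2r)^n\leq(4rL)^nh^{r-1}.
\]
This gives $h\leq(4rL)^{n/(n-r+1)}$.
\end{proof}

\subsection{The lower bound for two colors}
Put $K=\frac1{27}(L/128)^{1/(n-1)}$.
If $K\geq1$, apply Theorem~\ref{thm:shell} to the coordinate functions with $r=2$.
The threshold in \eqref{eq:hyp} is exactly $L$, so every monochromatic crossing has length greater than $KL$.
If $K<1$, the same is true for any coloring, since a crossing has at least $L$ steps.
Finally $KL\geq L^{n/(n-1)}/3456$, which completes the proof of \eqref{eq:hex2}.

\subsection{The lower bound for more colors}
With $r$ colors we can keep $r-1$ functions nearly constant along every monochromatic path.
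We distribute the coordinates among these functions, letting consecutive functions share one coordinate so that the detours they force multiply.

Put $m=r-1$, $q=n-m$, and $B=16rn$, and let $b\geq1$ be real.
Take $m$ \emph{anchors} at heights $0,q,\ldots,(m-1)q$ and $q$ \emph{runners} at heights $m,2m,\ldots,qm$.
List these $n$ objects in order of height, breaking ties arbitrarily, and identify them with the coordinates $1,\ldots,n$.
Let $u_e$ be the height of coordinate $e$.
Let $v_e$ be the height of the last runner strictly before $e$ in the list, or $0$ if there is none.
Then $v_e$ is nondecreasing in $e$, and
\begin{equation}\label{eq:runner}
 u_e-v_e=m\qquad\text{for every runner }e.
\end{equation}
Let $1=e_0<\cdots<e_{m-1}$ be the anchors.
The last coordinate is a runner, and we put $e_m=n$.

For $0\leq i<m$ and $e_i\leq e\leq e_{i+1}$ we have $iq\leq u_e\leq(i+1)q$.
For such $i$ and $e$ define
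\[
 A_{i,e}=B^{(i+1)n+1-e},\qquad\ell_{i,e}=A_{i,e}\,b^{(i+1)q-u_e},
\]
so that $B\leq A_{i,e}\leq\ell_{i,e}\leq B^{n^2}b^q$, and put
\[
 F_i(x)=\sum_{e=e_i}^{e_{i+1}}b^{u_e-iq}\,\psi_{\ell_{i,e}}(x_e).
\]
The term indexed by $e$ takes values in $[0,A_{i,e}b^q]$, and $F_i$ is $nb^q$-Lipschitz on $\ell_\infty^n$.

We color by the standard staggered grids.
The $r$ sets
\[
 J_\alpha=\{t\in\R:\dist(t,2\alpha+2r\Z)<1\},\qquad0\leq\alpha<r,
\]
are disjoint.
So one of them contains none of the $m$ numbers $F_i(x)/(nb^q)$, and we color $x$ by the least such $\alpha$.
Along a path of color $\alpha$, each of these numbers moves by at most $1$ per step and avoids $J_\alpha$.
It therefore stays in one component of $\R\setminus J_\alpha$.
Thus every monochromatic path $P$ satisfies
\begin{equation}\label{eq:confined}
 \Delta_PF_i\leq2rnb^q=\tfrac18Bb^q\qquad(0\leq i<m).
\end{equation}

\begin{lemma}\label{lem:price}
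Let $0\leq i<m$ and $e_i\leq e\leq e_{i+1}$.
Let $P$ be a monochromatic path whose endpoints differ in coordinate $e$ by $\Delta\geq4\ell_{i,e}$.
Then $e\neq e_i$, and
\[
 \len(P)\geq(4n)^{-(i+1)}\Delta\,b^{u_e-v_e}.
\]
\end{lemma}

\begin{proof}
We use induction on $i$.
Lemma~\ref{lem:climb} gives a subpath $P'$ with
\begin{equation}\label{eq:subpath}
 \len(P)\geq\frac{\Delta\len(P')}{2\ell_{i,e}},
\end{equation}
along which the term of $F_i$ indexed by $e$ changes by at least $\frac78A_{i,e}b^q$.
The later terms together change by at most $A_{i,e}b^q/(B-1)\leq\frac18A_{i,e}b^q$.
By \eqref{eq:confined}, $F_i$ itself changes by at most $\frac18A_{i,e}b^q$.
So some earlier term, indexed by $f$ with $e_i\leq f<e$, changes by at least $A_{i,e}b^q/(2n)$.
In particular $e\neq e_i$, and the endpoints of $P'$ differ in coordinate $f$ by
\begin{equation}\label{eq:forced}
 \Delta'\geq\frac{A_{i,e}\,b^{(i+1)q-u_f}}{2n}=\frac{\ell_{i,e}\,b^{u_e-u_f}}{2n}.
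\end{equation}

Suppose first that $f$ is a runner or that $f=1$.
This covers the case $i=0$.
Then $u_f\leq v_e$, and the desired bound follows from \eqref{eq:subpath}, \eqref{eq:forced}, and $\len(P')\geq\Delta'$.

Otherwise $i\geq1$ and $f=e_i$.
Then $u_f=iq$, so $\ell_{i-1,f}=B^{in+1-f}\leq B^{in}$.
On the other hand, \eqref{eq:forced} gives $\Delta'\geq B^{in+1}/(2n)\geq4\ell_{i-1,f}$.
We may therefore apply the induction hypothesis to $P'$, with the pair $(i-1,f)$.
Since $v_f\leq v_e$, it gives
\[
 \len(P')\geq(4n)^{-i}\Delta'\,b^{u_f-v_f}\geq(4n)^{-i}\,\frac{\ell_{i,e}\,b^{u_e-v_e}}{2n}.
\]
Substituting this into \eqref{eq:subpath} completes the induction.
\end{proof}

\begin{proof}[Proof of the general lower bound in Theorem~\ref{thm:hex}]
Every crossing has length at least $L$, so by decreasing $c_n$ we may assume that $L\geq4B^{n^2}$.
Choose $b\geq1$ with $L=4B^{n^2}b^q$ and use the coloring above.
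Then $L\geq4\ell_{i,e}$ for all $i$ and $e$.

Let $P$ be a monochromatic crossing in the direction of coordinate $e$.
If $e$ were the anchor $e_i$, this would contradict Lemma~\ref{lem:price} for the pair $(i,e_i)$.
So $e$ is a runner.
By Lemma~\ref{lem:price} and \eqref{eq:runner},
\[
 \len(P)\geq(4n)^{-n}Lb^m\geq c_nL^{1+m/q}=c_nL^{n/(n-r+1)}.\qedhere
\]
\end{proof}

\section{Further questions}\label{sec:questions}

Let $k(n)$ be the least $k$ such that $\chi(X,B_k)=2$ for every $n$-dimensional normed space $X$.
Theorem~\ref{thm:normed} shows that $k(n)$ is finite and at most $n^{O(n)}$, while \cite{KupSag} shows that it grows at least linearly.
We have not determined its order.
The exponential lower bound that follows from Theorem~\ref{thm:hex} concerns distorted chains and does not apply to batons.

\begin{question}
Is there a sequence of $n$-dimensional normed spaces showing that $k(n)$ grows faster than every polynomial?
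\end{question}

The proof of Theorem~\ref{thm:nagata} uses that the diameters of the pieces are proportional to their separation.
Finite asymptotic dimension only requires these diameters to be bounded at each scale.

\begin{question}
Does every bounded-degree graph of finite asymptotic dimension have a $2$-coloring in which the monochromatic shortest paths have bounded length?
\end{question}

Finally, the constant that our argument gives for planar graphs is very large.

\begin{question}
What is the least $k$ such that every finite planar graph has a $2$-coloring with no monochromatic shortest path of length $k$?
\end{question}

\end{document}
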